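\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathrm{virt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Virtual push-forwards from one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p:F\to G$ be a proper virtually smooth morphism of virtual relative dimension $k$ to a connected stack, and let $\gamma$ be a class of codimension $k$ on $F$. Manolache's theorem says that $p_*(\gamma\cap[F]^{\vv})$ is a multiple of $[G]^{\vv}$. We deduce it from the divisor of a single function on the blow-up of a point. The proof needs neither the commutativity of virtual pull-backs nor algebraic equivalence. It works in Chow groups as well as in homology, and $G$ need not be proper.
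\end{abstract}

\tableofcontents

\section{Introduction}

The virtual classes of Li--Tian \cite{lt} and Behrend--Fantechi \cite{bf} stand in for fundamental classes on moduli spaces which have the wrong dimension, and one would like to push them forward by the familiar rules. The model is a finite morphism $p:F\to G$ of schemes of the same pure dimension. The push-forward of $[F]$ is a combination of the components of $G$. If $p$ is flat and $G$ is connected, then
\[
p_*[F]=n[G]
\]
for a single number $n$.

Manolache \cite[Theorem 4.7]{vpf} found the virtual analogue. Suppose that $p$ is proper, that $G$ is connected, and that the obstruction theories of $F$ and $G$ are compatible with a perfect relative obstruction theory of rank $k$. Then $p_*(\gamma\cap[F]^{\vv})$ vanishes if $\gamma$ has codimension less than $k$, and is a multiple of $[G]^{\vv}$ if $\gamma$ has codimension $k$. In this article we give a simpler proof (Theorem \ref{main}). It also gives at once the version after base change and the conservation of number in virtually smooth families.

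\medskip
The push-forward property was introduced by Gathmann \cite{ga}, and the argument in \cite{vpf} builds on work of Lai \cite{lai}. The shortest earlier proof we know is due to Qu \cite[Lemmas 3.1 and 3.2]{qu}, for proper $G$ and Chow cohomology classes $\gamma$. Qu considers the operator $\alpha\mapsto p_*(\gamma\cap p^!\alpha)$, where $p^!$ is the virtual pull-back. For dimension reasons it multiplies the class of each integral $V$ by a number $n(V)$. We borrow this starting point. The content of the theorem is that $n(V)$ does not depend on $V$.

Both \cite{vpf} and \cite{qu} establish this in two stages. They first compare $V$ with a smooth point of $V$, using the theorem that virtual pull-backs commute with Gysin maps. They then compare different points. For this they show that the operator descends to algebraic equivalence, and use that zero-cycles on $G$ modulo homological or algebraic equivalence form a copy of $\Q$. The second stage is global and depends on $G$ being proper: both groups vanish for $G=\A^1$.

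We replace the two stages by one local computation. Let $P$ be any point of a variety $V$, possibly singular. Blow up $V\times\A^1$ at $(P,0)$, and call the exceptional divisor $E$ and the strict transform of $V\times\{0\}$ $S$. The coordinate on $\A^1$ has divisor $[S]+[E]$. Our operator respects rational equivalence, so
\[
[S]+[E]=0\qquad\text{and}\qquad n(V)[S]+n(P)[E]=0 .
\]
Since $[E]\neq0$, we get $n(V)=n(P)$. This applies in particular at the points where components of $G$ meet, so nothing more is needed. The blow-up is the classical deformation to the normal cone \cite[\S5.1]{f}; our contribution is this use of it.

The proof quotes two results about $p^!$ from \cite{vpb}, and both are used in the earlier proofs too. The first is its construction on Chow groups. The second is the identity $p^![G]^{\vv}=[F]^{\vv}$, which enters only in the last line. We do not use the commutativity theorem, the compatibility of $p^!$ with general proper push-forwards, algebraic equivalence, or any information about the zero-cycles of $G$. No result of \cite{vpf} or \cite{qu} is assumed.

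\section{Background}

\paragraph{Notation and conventions.}
We work over $\C$. Unless we say otherwise, a stack is a Deligne--Mumford stack of finite type in the sense of \cite{lmb}; it need not be proper or separated. A variety is an integral separated scheme of finite type. A point of a stack is a morphism to it from $P=\Spec\C$. All Chow and homology groups have coefficients in $\Q$. Given $p:F\to G$ and $T\to G$, we write $p_T:F_T\to T$ for the base change of $p$.

\subsection{Chow groups and homology}

We treat algebraic and topological classes together. The symbols $\HH_*$ and $\HH^*$ denote either one of the following pairs.
\begin{itemize}
\item The Chow groups $\HH_m=A_m$ and the operational Chow groups $\HH^j=A^j$ of \cite{f,v}. The choice of test objects in the definition of $A^j$ does not matter, by \cite[Theorem 1.4(a)]{ci}.
\item Borel--Moore homology $\HH_m=H^{BM}_{2m}$ and cohomology $\HH^j=H^{2j}$. Here $m,j\in\frac12\Z$, so odd classes are allowed.
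\end{itemize}
There is a cycle map $A_m\to\HH_m$, the identity in the first case, which we leave out of the notation. We need only the standard facts below. See \cite[Chapters 1, 2, 17 and 19]{f} for schemes and \cite{v,agv,kh} for stacks.
\begin{enumerate}
\item[(H1)] The groups $\HH_*$ have proper push-forwards and pull-backs along smooth representable morphisms, and these commute in cartesian squares. Both operations commute with the cycle map. On stacks over $F$, both commute with the cap product by a class in $\HH^*(F)$.
\item[(H2)] If $V$ is an integral stack of dimension $d$, then $\HH_m(V)=0$ for $m>d$, and $[V]$ is a basis of $\HH_d(V)$.
\item[(H3)] If $E$ is an effective Cartier divisor on a variety $T$, then intersection with $E$ is a homomorphism $\HH_m(T)\to\HH_{m-1}(E)$. It sends $[E]$ to $c_1(\OO_T(E)|_E)\cap[E]$.
\end{enumerate}

\subsection{Obstruction theories}

\begin{definition}[\cite{bf}]
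A \emph{perfect obstruction theory} for $p:F\to G$ is a morphism $E^\bullet_{F/G}\to L_{F/G}$ to the cotangent complex which is bijective on $h^0$ and surjective on $h^{-1}$, with $E^\bullet_{F/G}$ perfect of amplitude $[-1,0]$. For $G=\Spec\C$ we write $E^\bullet_F$.
\end{definition}

\begin{definition}[\cite{vpb}]
Perfect obstruction theories $E^\bullet_{F/G}$, $E^\bullet_G$ and $E^\bullet_F$ form a \emph{compatible triple} if their maps to the cotangent complexes give a morphism from a distinguished triangle $p^*E^\bullet_G\to E^\bullet_F\to E^\bullet_{F/G}$ to the triangle $p^*L_G\to L_F\to L_{F/G}$.
\end{definition}

\subsection{Virtual pull-backs}

Let $p:F\to G$ have a perfect obstruction theory of rank $k$, with associated vector bundle stack $\mathfrak{E}$. If $V$ is an integral stack over $G$, the normal cone $C_{F_V/V}$ is a closed substack of $\mathfrak{E}|_{F_V}$. Intersecting it with the zero section \cite{k} gives
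\[
p^![V]:=0^![C_{F_V/V}]\in A_{\dim V+k}(F_V).
\]

\begin{theorem}[{\cite[Construction 3.6 and Theorem 4.1]{vpb}}]\label{pullback}
For every stack $T$ over $G$, this formula extends linearly to a homomorphism $p^!:A_m(T)\to A_{m+k}(F_T)$. These homomorphisms commute with push-forward along closed embeddings and with flat pull-back.
\end{theorem}

The first of the two compatibilities is built into the definition. The second holds because normal cones commute with flat base change. When $G=\Spec\C$, the class $p^![G]$ is the virtual class $[F]^{\vv}$.

\begin{theorem}[{\cite[Theorem 4.8]{vpb}, extending \cite{kkp}}]\label{funct}
If $(E^\bullet_{F/G},E^\bullet_G,E^\bullet_F)$ is a compatible triple, then $p^![G]^{\vv}=[F]^{\vv}$ in $A_*(F)$.
\end{theorem}

\section{Virtual pull-backs and the blow-up of a point}\label{blowup}

In this section $p:F\to G$ is a proper morphism with a perfect obstruction theory of rank $k$, and $\gamma\in\HH^j(F)$ with $j\leq k$. No virtual class on $G$ is involved. For each stack $T$ over $G$ we define
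\[
c_T:A_m(T)\to\HH_{m+k-j}(T),\qquad c_T(\alpha)=(p_T)_*(\gamma\cap p^!\alpha).
\]
By Theorem \ref{pullback} and (H1), these maps commute with push-forward along closed embeddings and with smooth representable pull-back. The first lemma is the dimension count, as in \cite{qu}.

\begin{lemma}\label{count}
If $j<k$, then $c_T=0$ for all $T$. If $j=k$, there is a number $n(V)\in\Q$ for each integral stack $V$ over $G$ such that:
\begin{enumerate}
\item[(i)] $c_T\big(\sum a_i[V_i]\big)=\sum a_i\,n(V_i)[V_i]$ for every cycle on every $T$;
\item[(ii)] $n(V')=n(V)$ whenever a variety $V'$ maps dominantly to $V$ over $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $c_V[V]$ lies in $\HH_{\dim V+k-j}(V)$. By (H2) it is zero if $j<k$, and it equals $n(V)[V]$ for a unique number $n(V)$ if $j=k$. Pushing forward along the closed embeddings $V_i\subset T$ gives the vanishing and (i).

For (ii), generic smoothness gives a nonempty open $W\subset V'$ which is smooth over $V$. Pull back the equation $c_V[V]=n(V)[V]$ to $W$ to get $n(W)=n(V)$. In the same way $n(W)=n(V')$.
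\end{proof}

\begin{lemma}\label{key}
Let $j=k$, let $V$ be an integral stack over $G$, and let $P$ be any point of $V$. Then $n(V)=n(P)$.
\end{lemma}

\begin{proof}
Lift $P$ to an affine \'etale chart of $V$. An irreducible component of the chart through $P$ dominates $V$, so by Lemma \ref{count}(ii) we may assume that $V$ is a variety. We may also assume that $d:=\dim V\geq1$.

Let $T$ be the blow-up of $V\times\A^1$ at $(P,0)$, mapping to $G$ through $V$. Let $E$ be the exceptional divisor, $S$ the strict transform of $V\times\{0\}$, and $t$ the coordinate on $\A^1$. By \cite[\S5.1]{f},
\begin{equation}\label{relation}
[S]+[E]=\dv(t)=0\quad\text{in }A_d(T).
\end{equation}
The variety $S$ dominates $V$, and every component of $E$ maps onto $P$. Applying $c_T$ to \eqref{relation} and using Lemma \ref{count}, we obtain
\[
0=n(V)[S]+n(P)[E]=\big(n(P)-n(V)\big)[E]\quad\text{in }\HH_d(T).
\]
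It remains to see that $[E]\neq0$ in $\HH_d(T)$. The scheme $E$ is projective of pure dimension $d$, and $\OO_T(E)|_E=\OO_E(-1)$. So if we intersect $[E]$ with $E$ as in (H3), cap with $c_1(\OO_E(1))^{d-1}$ and take the degree, we get $-\deg E\neq0$.
\end{proof}

\begin{proposition}\label{scalar}
If $j=k$ and $G$ is connected, there is a number $n\in\Q$ such that $c_T(\alpha)=n\alpha$ in $\HH_*(T)$ for all $T\to G$ and all $\alpha\in A_*(T)$.
\end{proposition}

\begin{proof}
By Lemma \ref{key}, the function $P\mapsto n(P)$ is constant on each irreducible component of $G$. As $G$ is connected, it has a single value $n$. Every integral stack $V$ over $G$ has a point, so $n(V)=n$ by Lemma \ref{key} again. Now apply Lemma \ref{count}(i).
\end{proof}

\section{Virtual push-forwards}

We now pass to virtual classes, in the terminology of \cite[Definitions 4.1 and 4.5]{vpf}.

\begin{definition}
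A proper surjective morphism $p:F\to G$ is \emph{virtually smooth} if it is equipped with a compatible triple $(E^\bullet_{F/G},E^\bullet_G,E^\bullet_F)$ of perfect obstruction theories, and the rank $k$ of $E^\bullet_{F/G}$ is nonnegative. Thus $k$ is the virtual dimension of $F$ minus that of $G$.
\end{definition}

\begin{theorem}\label{main}
A virtually smooth morphism $p:F\to G$ to a connected stack has the strong virtual push-forward property. That is, for $\gamma\in\HH^j(F)$ the following hold in $\HH_*(G)$:
\begin{enumerate}
\item[(i)] if $j<k$, then $p_*(\gamma\cap[F]^{\vv})=0$;
\item[(ii)] if $j=k$, then $p_*(\gamma\cap[F]^{\vv})=n[G]^{\vv}$ for some $n\in\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $c_G([G]^{\vv})$ is zero for $j<k$ by Lemma \ref{count}, and equals $n[G]^{\vv}$ for $j=k$ by Proposition \ref{scalar}. By Theorem \ref{funct}, this class is $p_*(\gamma\cap[F]^{\vv})$.
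\end{proof}

\begin{remark}
The theorem in \cite{vpf} is an identity in homology. For $\gamma\in A^j(F)$ it is the image of our Chow identity under the cycle map. For a topological class $\gamma$ it is the second case of our convention on $\HH$. The surjectivity of $p$ was not used, and connectedness was used only for (ii).
\end{remark}

The base change statement \cite[Corollary 4.10]{vpf} needs no separate argument.

\begin{corollary}
Let $p:F\to G$ be a proper morphism to a connected stack, with a perfect obstruction theory of rank $k$, and let $\gamma\in\HH^j(F)$. Let $G'$ be a stack over $G$ with a virtual class, not necessarily connected. Put $F'=F_{G'}$ and $[F']^{\vv}=p^![G']^{\vv}$. Then $(p_{G'})_*(\gamma\cap[F']^{\vv})$ is zero if $j<k$. If $j=k$, it equals $n[G']^{\vv}$, with $n$ independent of $G'$.
\end{corollary}

\begin{proof}
Take $T=G'$ and $\alpha=[G']^{\vv}$ in Lemma \ref{count} and Proposition \ref{scalar}.
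\end{proof}

\section{Applications}

Let $p:F\to G$ be a proper morphism to a connected stack, with a perfect obstruction theory of rank $k\geq0$. The fibre over a point $P$ has the virtual class $[F_P]^{\vv}=p^![P]$. We recover \cite[Propositions 5.2 and 5.7]{vpf} for such $p$, without assuming that $G$ has pure dimension. For smooth bases these results go back to Fantechi and G\"ottsche \cite{fg}.

\subsection{Conservation of number}

\begin{proposition}\label{number}
For $\gamma\in\HH^k(F)$, the degree of $\gamma\cap[F_P]^{\vv}$ is the same for all points $P$ of $G$. It is the number $n$ of Proposition \ref{scalar}, and so it may be taken as the multiple in Theorem \ref{main}.
\end{proposition}

\begin{proof}
This is Proposition \ref{scalar} for $T=P$ and $\alpha=[P]$.
\end{proof}

\subsection{Virtual Euler characteristics}

Suppose that the dual of $E^\bullet_{F/G}$ is a complex of vector bundles $[E_0\to E_1]$, and put $T^{\vv}_{F/G}=[E_0]-[E_1]\in K^0(F)$. The virtual Euler characteristic of $F_P$ is the degree of $c_k(T^{\vv}_{F/G})\cap[F_P]^{\vv}$.

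\begin{corollary}
The virtual Euler characteristic of $F_P$ does not depend on $P$.
\end{corollary}

\begin{proof}
Take $\gamma=c_k(T^{\vv}_{F/G})$ in Proposition \ref{number}.
\end{proof}

\end{document}
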